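\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Interacting multi-species models for networks with reciprocity\\ and bounded degree fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grandcanonical models reproduce the reciprocated and non-reciprocated degrees of a directed network only on average, with fluctuations that grow with the degree, while reproducing them exactly is NP-hard. Here we let the `chemical species' of links repel each other at the vertices. For every directed network we obtain a maximum-entropy ensemble that can be fitted and sampled in polynomial time, and in which each of the three degrees of each vertex has variance at most $9/8$, whatever the size, density or heterogeneity of the network. Unless $\mathrm{NP}=\mathrm{RP}$, no efficient unbiased generator improves this bound by more than a constant factor. The ensemble belongs to a class with any number of species and arbitrary link energies, whose computational threshold we locate exactly: all repulsions of strength $\kappa\le1/2$ are tractable, and for each $\kappa>1/2$ some are NP-hard.
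\end{abstract}
\maketitle

Patterns in real networks are judged against null models, and a null model for directed networks must control \emph{reciprocity}, the tendency of links to occur in mutual pairs. Building on the work of Holland and Leinhardt \cite{holland}, Garlaschelli and Loffredo \cite{GL} achieved this by treating single and double links as different species of an ideal Fermi gas. Their configuration model with reciprocity, now a standard tool \cite{maxsam}, fixes the expected numbers $k_i^\to$, $k_i^\gets$, $k_i^\lr$ of outgoing, incoming and mutual connections of each vertex. Individual samples, however, miss these numbers by amounts that grow with the degree. Such fluctuations make soft and hard constraints inequivalent even in large networks \cite{breaking}, and they bias nonlinear quantities such as the variance of the degree distribution \cite{marzi}.

The known remedies are incomplete. For a single species, rewiring at fixed degrees has recently been reported to mix rapidly for all bipartite and all undirected degree sequences \cite{switch}. With several species it is NP-hard even to decide whether given degrees can be realized \cite{durr}, and provably uniform samplers need restrictions on the degrees \cite{kryven}. Rounding methods from discrepancy theory keep the errors bounded \cite{rounding}, but their output is not a maximum-entropy ensemble.

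In this Letter we replace the ideal gas by an interacting one. We determine how strong the interaction can be before the model becomes intractable, and show that a tractable interaction already reduces all degree fluctuations to about one link. To our knowledge this is the first maximum-entropy model with reciprocity that has bounded fluctuations and can provably be sampled for all degree sequences.

We first restate the ideal model \cite{GL} for $q$ species, counting the absence of a link as one of them. Each of the $M=N(N-1)/2$ pairs of vertices is in one state. We write $x_{ij}$ for this state as seen from $i$, and $x_{ji}=\bar x_{ij}$ for its reverse. Directed networks have the $q=4$ states $0,\to,\gets,\lr$, and reversal exchanges $\to$ and $\gets$. The degree $k_i^s$ is the number of $j$ with $x_{ij}=s$. Given chemical potentials $\mu^s$ and energies $\epsilon^s_{ij}$, the pairs are independent, with probabilities $p^s_{ij}$ proportional to $z_{ij}(s)\equiv\exp(\mu^s-\epsilon^s_{ij})$. Hence
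\begin{equation}\label{ideal}
\Var k_i^s=\sum_j p_{ij}^s(1-p_{ij}^s).
\end{equation}
This is close to $\la k_i^s\ra$ when the probabilities are small, and equals $3(N-1)/16$ when the four states are equally likely.

We now let two pairs interact whenever they share a vertex:
\begin{equation}\label{H}
H=\sum_{i<j}\epsilon_{ij}^{x_{ij}}+\sum_i\sum_{\substack{j<l\\ j,l\ne i}}g(x_{ij},x_{il}).
\end{equation}
This is a multi-species two-star model \cite{twostar} whose couplings are not rescaled with $N$. We call it \emph{repulsive} if the symmetric matrix $1-\exp[-g(s,t)]$ is positive semidefinite. There are then vectors $v_s$ with
\begin{equation}\label{mayer}
\exp[-g(s,t)]=1-v_s\cdot v_t,\qquad \kappa\equiv\max_s|v_s|^2<1,
\end{equation}
and we call $\kappa$ the \emph{strength} of the repulsion. The models of ref.~\cite{GL} are the case $\kappa=0$. The energies are arbitrary. They may be $+\infty$, provided each pair keeps an allowed state, and all sums below run over allowed states.

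Denote pairs by $e,f$, and let $v_{ie}(s)$ be the vector of the state $s$ of $e$ as seen from its endpoint $i$. Put $B_{ef}(s,t)=1-v_{ie}(s)\cdot v_{if}(t)$ if $e$ and $f$ share the vertex $i$, and $B_{ef}=1$ if they are disjoint. The probability of a graph is
\begin{equation}\label{P}
P(x)=\frac1\Z\prod_e z_e(x_e)\prod_{e<f}B_{ef}(x_e,x_f),
\end{equation}
and $\Omega=-\ln\Z$ is the grand potential. A subscript $e$ on an average, variance or covariance means that all pairs except $e$ are held fixed.

The model no longer factorizes, but it obeys two exact inequalities. \emph{If $\kappa\le1/2$, then for all $N$, $q$ and energies, every function $h$ of the graph and all vectors $y_1,\dots,y_N$ satisfy}
\begin{align}
(1-2\kappa)\Var h&\le\sum_e\la\Var_e h\ra,\label{gap}\\
\Var\Big(\sum_{i,s}k_i^s\,y_i\cdot v_s\Big)&\le\sum_i|y_i|^2.\label{cov}
\end{align}

We derive them by the discrete Bochner method of Boudou \emph{et al.} \cite{bcdp}. Positive definiteness of $1-\exp(-g)$ was exploited in this context by Kondratiev \emph{et al.} \cite{kko}, and the completion of squares at vertices by Haqi \cite{haqi} for edge colourings. Chen and Wang \cite{chenwang} obtain variance bounds through a Poisson equation, as we do, but their criterion for Potts models would here require a coupling that vanishes as $N$ grows. The closest result is due to Guo, Spielman and Zhang \cite{gsz}, who balance vectors with a rapidly mixing Ising model whose signed sum is $1$-subgaussian. Equations (\ref{gap}) and (\ref{cov}) are a counterpart of their result for variables with many states and arbitrary energies, and we claim no novelty for the two-state case.

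Define the weight of the state $s$ in its current environment, and the corresponding vertex-pair partition function, by
\begin{equation}
w_e(s)=z_e(s)\prod_{f\ne e}B_{ef}(s,x_f),\qquad \Z_e=\sum_s w_e(s).
\end{equation}
Neither depends on $x_e$. For a function $u$ of the graph, let $D_e^su$ be $u(x)$ minus the value of $u$ after $x_e$ is replaced by $s$, and set
\begin{align}
\cL_eu&=\sum_s w_e(s)\,D_e^su=\Z_e\,(u-\la u\ra_e),\\
U_{ie}&=\sum_s w_e(s)\,v_{ie}(s)\,D_e^su .
\end{align}
We also write $\cL=\sum_e\cL_e$ and $U_i=\sum_{e\ni i}U_{ie}$. The first step is to show that, for $e\ne f$,
\begin{equation}\label{square}
\Big\la\sum_{s,t}w_e(s)w_f(t)B_{ef}(s,t)\,D_e^su\,D_f^tu\Big\ra\ge0.
\end{equation}
Fix all other pairs and let $s',t'$ be the current states of $e,f$. Their probability is proportional to $F(s')G(t')B_{ef}(s',t')$, where $F$ and $G$ collect the remaining factors involving $e$ and $f$. Moreover $w_e(s)=F(s)B_{ef}(s,t')$ and $w_f(t)=G(t)B_{ef}(s',t)$. The total coefficient of $D_e^su\,D_f^tu$ thus contains all four factors $B_{ef}$, and is invariant under exchanging $s$ with $s'$ or $t$ with $t'$. Averaging $D_e^su\,D_f^tu$ over these exchanges gives $\frac14[u(s,t)-u(s,t')-u(s',t)+u(s',t')]^2$, which proves eq.~(\ref{square}). Inserting the definition of $B_{ef}$, we find that $\la\cL_eu\,\cL_fu\ra$ is at least $\la U_{ie}\cdot U_{if}\ra$ if $e$ and $f$ share $i$, and at least zero if they are disjoint.

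The second step controls a single pair. By definition,
\begin{equation}\label{U}
U_{ie}/\Z_e=(u-\la u\ra_e)\la v_{ie}\ra_e-\Cov_e(v_{ie},u).
\end{equation}
The first term has zero conditional mean and the second does not depend on $x_e$. The Cauchy--Schwarz inequality bounds the squared length of the second by $\la|v_{ie}-\la v_{ie}\ra_e|^2\ra_e\Var_eu$. Therefore
\begin{equation}
\la|U_{ie}|^2\ra_e\le\Z_e^2\la|v_{ie}|^2\ra_e\Var_eu\le\kappa\la(\cL_eu)^2\ra_e .
\end{equation}
Two distinct pairs share at most one vertex, and each pair has two endpoints. The two steps together give
\begin{align}
\la(\cL u)^2\ra&\ge\sum_e\la(\cL_eu)^2\ra+\sum_i\Big\la|U_i|^2-\sum_{e\ni i}|U_{ie}|^2\Big\ra\nonumber\\
&\ge(1-2\kappa)\sum_e\la(\cL_eu)^2\ra+\sum_i\la|U_i|^2\ra.\label{master}
\end{align}

Since $\la h\,\cL_eu\ra=\la\Z_e\Cov_e(h,u)\ra$, the operator $\cL$ is self-adjoint and annihilates only the constants. We can thus solve $\cL u=h-\la h\ra$, and then
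\begin{equation}\label{dual}
\Var h=\la(\cL u)^2\ra=\sum_e\big\la(h-\la h\ra_e)\,\cL_eu\big\ra .
\end{equation}
By Cauchy--Schwarz, $(\Var h)^2\le\sum_e\la\Var_eh\ra\sum_e\la(\cL_eu)^2\ra$, and the first term of eq.~(\ref{master}) yields eq.~(\ref{gap}). For $h=\sum_i\sum_{e\ni i}y_i\cdot v_{ie}(x_e)$, eqs.~(\ref{U}) and (\ref{dual}) give $\Var h=-\sum_iy_i\cdot\la U_i\ra$. Hence $(\Var h)^2\le\sum_i|y_i|^2\sum_i\la|U_i|^2\ra$, and the second term of eq.~(\ref{master}) yields eq.~(\ref{cov}).

Equation (\ref{gap}) takes the place of the exact solution of the ideal gas. \emph{For $\kappa\le1/2$, one can sample from $P$ within total variation distance $\delta$, and estimate $\Z$ to relative error $\delta$ with high probability, in a number of arithmetic operations polynomial in $N$, $q$ and $1/\delta$.} We use the heat-bath dynamics, which picks a pair $e$ at random and gives it the state $s$ with probability $w_e(s)/\Z_e$. Its spectrum is nonnegative, and eq.~(\ref{gap}) says that its spectral gap is $\gamma/M$ with $\gamma\ge1-2\kappa$. For fixed $\kappa<1/2$ the relaxation time is therefore a bounded number of sweeps.

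To include $\kappa=1/2$, multiply all the $v_s$ by $(1-N^{-3})^{1/2}$. There are fewer than $N^3/2$ nontrivial factors $B_{ef}$, all in $[1/2,3/2]$, and the logarithm of each changes by at most $N^{-3}$. Both $\Z\Var h$ and $\Z\la\Var_eh\ra$ are minima of sums of squares weighted by the unnormalized graph weights, so each changes by a factor at most $\exp(1/2)$. Applying eq.~(\ref{gap}) to the weakened model gives $\gamma\ge1/(3N^3)$ for the original one.

After $t$ updates from a graph $x_0$, the distance from $P$ is at most $P(x_0)^{-1/2}\exp(-\gamma t/M)$ \cite{levin}. If $x_0$ maximizes every $z_e$, then $P(x_0)\ge q^{-M}3^{-N^3/2}$, so polynomially many updates suffice. To estimate $\Z$ we use the standard reduction to sampling \cite{jvv}. We freeze the pairs one at a time, each in a state found by sampling to have conditional probability at least $1/(2q)$. Freezing only changes energies, so each of these probabilities can be estimated to relative error $O(\delta/M)$. Their product is $P(x)$ for the final graph $x$, and eq.~(\ref{P}) then gives $\Z$.

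The value $1/2$ is the exact threshold for this class. \emph{For every $\kappa\in(1/2,1)$ there is a fixed finite set of species, with a repulsion of strength $\kappa$, for which approximating $\Z$ within a factor $2$ from the energies is NP-hard.} We encode the maximum cut problem with mean-field blocks, an idea used for Ising models in ref.~\cite{gkk}. Fix rationals $\kappa'>1/2$ and $\eta>0$ with $\kappa'+\eta\le\kappa$, and a multiple $m$ of $3$. Let $J$ be the $2m\times2m$ matrix with zero diagonal, entries $\kappa'/m$ within each half of the indices, and entries $-\eta/m$ between the halves. The matrix $\kappa\delta_{ab}-\tanh J_{ab}$ is diagonally dominant, so it is the Gram matrix of vectors $\omega_a$ with $|\omega_a|^2=\kappa$. The species are the empty state, with $v=0$, and the triples $(a,b,\sigma)$ with $\sigma=\pm1$, reverse $(b,a,\sigma)$ and $v=\sigma\omega_a$. A pair restricted to the states $(a,b,\pm1)$, with equal weights, is an Ising spin attached to `port' $a$ of one vertex and port $b$ of the other. Spins at distinct ports $a,a'$ of a vertex contribute $1+\sigma\sigma'\tanh J_{aa'}\propto\exp(J_{aa'}\sigma\sigma')$.

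Take a cubic graph with $n$ nodes. Create $m$ `column' vertices for each node and $m/3$ `row' vertices for each edge. Put a spin between each column vertex of a node $A$ and each row vertex of an edge at $A$, and keep all other pairs empty. Each node now owns an $m\times m$ array of spins. A column vertex uses one half of its ports, while a row vertex of the edge $AA'$ uses one half for $A$ and the other for $A'$. Let $r_{Aa}$ and $c_{Ab}$ be the mean spins of the rows and columns. After a known constant factor is removed from $\Z$, the logarithm of the weight is
\begin{equation}\label{blocks}
\frac{\kappa'm}{2}\sum_A\Big(\sum_ar_{Aa}^2+\sum_bc_{Ab}^2\Big)-\eta m\sum_{AA'}\sum_{a\in AA'}r_{Aa}r_{A'a}.
\end{equation}
Let $S(\rho)$ be the entropy of a spin with mean $\rho$, and put $\phi(\rho)=S(\rho)+\kappa'\rho^2$. Since $\phi'(\rho)=2\kappa'\rho-\operatorname{artanh}\rho$ and $\kappa'>1/2$, the maximum $\phi_*$ is attained at two nondegenerate points $\pm\rho_*\neq0$. Thus $\phi(\rho)\le\phi_*-C_1(|\rho|-\rho_*)^2$ for some $C_1>0$.

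Consider the uniform distribution on the arrays with given $r_a$ and $c_b$, and let $\rho_{ab}$ be its cell means. By subadditivity of the entropy, the logarithm of the number of these arrays is at most $\sum_{ab}S(\rho_{ab})$. As $S''\le-1$, we have $\sum_bS(\rho_{ab})\le mS(r_a)-\frac12\sum_b(\rho_{ab}-r_a)^2$, and likewise for columns. Averaging the two bounds and adding the array's own terms in eq.~(\ref{blocks}), we get at most
\begin{equation}\label{array}
\frac m2\Big[\sum_a\phi(r_a)+\sum_b\phi(c_b)\Big]-\frac18\sum_{a,b}(r_a-c_b)^2 .
\end{equation}
Let $\bar\rho$ be the mean spin of the array, $\sigma_A=\pm1$ its sign (either one if $\bar\rho=0$), and $d_a=|r_a-\sigma_A\rho_*|$. Then $\sum_b(r_a-c_b)^2\ge m(r_a-\bar\rho)^2$ and $d_a\le\big||r_a|-\rho_*\big|+2|r_a-\bar\rho|$. Expression (\ref{array}) is therefore at most $m^2\phi_*-C_2m\sum_ad_a^2$, where $C_2>0$ depends only on $\kappa'$.

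Replacing each $r_{Aa}$ by $\sigma_A\rho_*$ in the last term of eq.~(\ref{blocks}) costs at most $\eta m\sum_ad_a$ per array, and $\eta d_a-C_2d_a^2\le\eta^2/(4C_2)$. There are at most $(m+1)^{2mn}$ sets of row and column means. With $W=\max_\sigma(-\sum_{AA'}\sigma_A\sigma_{A'})$ we obtain
\begin{equation}
0\le\frac{\ln\Z}{m^2}-n\phi_*-\frac{\eta\rho_*^2W}{3}\le n\Big[\frac{\eta^2}{4C_2}+\frac{2\ln(m+1)}{m}\Big],
\end{equation}
where the lower bound is the Gibbs variational inequality for independent spins with means $\sigma_A\rho_*$. Choosing first $\eta$ small and then $m$ large, both independent of $n$, we see that an approximation to $\Z$ determines $W$ within an arbitrarily small multiple of $n$. The maximum cut equals $W/2+3n/4\ge3n/4$, and on cubic graphs it is NP-hard to approximate within some fixed ratio \cite{maxcut}. This proves the claim.

We now return to directed networks and consider special cases. Place the four vectors $v_s$ at the corners of a regular tetrahedron, with $|v_s|^2=1/2$ and $v_s\cdot v_t=-1/6$ for $s\ne t$. The factor in eq.~(\ref{mayer}) is then $1/2$ for equal states and $7/6$ for different ones. Collect the $4N$ degrees in a vector $k$, and let $k^*$ be its value on an observed network. The number of pairs $j<l$ with $x_{ij}=x_{il}$ is $\sum_sk_i^s(k_i^s-1)/2$. With additive energies, and with constants and chemical potentials absorbed, eq.~(\ref{H}) becomes
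\begin{equation}\label{conf}
H=\alpha\cdot(k-k^*)+\frac g2\,|k-k^*|^2,\qquad g=\ln\frac73 .
\end{equation}
We call this the \emph{interacting configuration model with reciprocity}. It is a Gaussian ensemble in the sense of ref.~\cite{gauss}, lying between the model of ref.~\cite{GL} at $g=0$ and the microcanonical model at $g=\infty$. Graphs with the same three degree sequences are equiprobable. Any other ensemble $Q$ has entropy strictly below $\la H\ra_Q-\Omega$, so ours uniquely maximizes the entropy among those with the same $\la k\ra$ and no larger $\sum_{i,s}\Var k_i^s$.

Given coefficients $\theta_i^s$, let $\bar\theta_i$ be their mean over the four states and take $y_i=\frac32\sum_s(\theta_i^s-\bar\theta_i)v_s$. Then $y_i\cdot v_s=\theta_i^s-\bar\theta_i$. Since $\sum_sk_i^s=N-1$ is constant, eq.~(\ref{cov}) gives
\begin{equation}\label{tetra}
\Var(\theta\cdot k)\le\frac32\sum_{i,s}(\theta_i^s-\bar\theta_i)^2 .
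\end{equation}
In particular, eq.~(\ref{ideal}) is replaced by
\begin{equation}\label{main}
\Var k_i^\to,\ \Var k_i^\gets,\ \Var k_i^\lr\ \le\ \frac98
\end{equation}
at every vertex, including the largest hubs. Tilting $P$ by $\exp(\lambda k_i^s)$ only changes the energies, so the second derivative of $\ln\la\exp(\lambda k_i^s)\ra$ is at most $9/8$ for all $\lambda$. The Chernoff bound then gives
\begin{equation}\label{tail}
\Pr\big(|k_i^s-\la k_i^s\ra|\ge t\big)\le2\exp(-4t^2/9).
\end{equation}

It remains to fit $\alpha$. \emph{Given only the degrees $k^*$ of a directed network, one can find $\alpha$ with $|\la k\ra-k^*|\le\delta$, with probability at least $1-\delta$, in time polynomial in $N$ and $1/\delta$.} Indeed $\nabla_\alpha\Omega=\la k\ra-k^*$, and the Hessian of $\Omega$ is minus the covariance matrix of $k$, whose norm is at most $3/2$ by eq.~(\ref{tetra}). We have $\Omega\ge-M\ln4$ at $\alpha=0$, and $\Omega\le0$ for all $\alpha$ because the observed network has $H=0$. Start at $\alpha=0$ and use the sampler to obtain an estimate $d$ of $\nabla_\alpha\Omega$ with error at most $\delta/4$. If $|d|\le\delta/2$, stop. Otherwise add $d/3$ to $\alpha$, which raises $\Omega$ by at least $|d|^2/6-|d|^2/12\ge\delta^2/48$. This can happen at most $48M\ln4/\delta^2$ times, and by Hoeffding's inequality polynomially many samples make all the estimates accurate with the required probability.

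With unrestricted energies we obtain the \emph{interacting hidden-variable model with reciprocity}. In an exponential family on a finite set, the expected statistics take every value in the relative interior of the convex hull of their possible values \cite{barndorff}. Taking as statistics the indicators of the states of all pairs, we see that any strictly positive probabilities $p_{ij}^s$ are exactly the marginals of the tetrahedral model for suitable energies. Every such model of ref.~\cite{GL}, including its random graph and its model of the World Trade Web, thus has an interacting version with identical connection probabilities that also obeys eqs.~(\ref{tetra})--(\ref{tail}). For instance, the number $\sum_ik_i^\lr$ of reciprocated links has variance at most $9N/8$, against order $N^2$ in a dense ideal gas.

We finally show that eq.~(\ref{main}) is optimal up to a constant, even if maximum entropy is abandoned. Call a generator \emph{unbiased} if, given the three degree sequences of a directed network, it returns a random directed graph whose $3N$ expected degrees are each within $N^{-4}$ of the input. Taking $\delta$ to be a small multiple of $N^{-6}$ above gives an unbiased polynomial-time generator with variances at most $9/8+o(1)$. \emph{There is a constant $c_0>0$ such that, unless $\mathrm{NP}=\mathrm{RP}$, no unbiased polynomial-time generator has all variances at most $c_0$ on all inputs.}

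We start from three-dimensional matching. There are three classes of $n$ elements, indexed by $\nu$ modulo $3$, and a list of triples $(a_0,a_1,a_2)$ with one element from each class. Petrank \cite{petrank} proved that there are constants $D$ and $\xi>0$ with the following property. When each element lies in between $1$ and $D$ triples, it is NP-hard to distinguish lists containing $n$ disjoint triples from lists containing at most $(1-\xi)n$ disjoint triples. We encode such a list in degree sequences by numerical labels, in the spirit of refs.~\cite{durr,garey}.

The vertices are `lines' and `points'. Each line has a class and a demand, and each point lies on one line of each class. An element $a$ contained in $D_a$ triples gives two lines $a,a'$ of its class, with demands $1$ and $D_a-1$. Each triple gives six private lines $b_\nu,b'_\nu$ of class $\nu$ and demand $1$, and six private points
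\begin{equation}
T_\nu=\{a_\nu,b_{\nu+1},b'_{\nu+2}\},\quad T'_\nu=\{a'_\nu,b'_{\nu+1},b_{\nu+2}\}.
\end{equation}
Thus $n\le N\le(6+12D)n$. The private lines join these points in a hexagon that alternates between the $T_\nu$ and the $T'_\nu$. If $n$ disjoint triples exist, select their points $T_\nu$ and the points $T'_\nu$ of all other triples. Every line then carries as many selected points as it demands.

Next we give the lines integer labels $\lambda$ that are distinct within each class and sum to zero at each point. Label the lines $a$ of each class by $1,\dots,n$. Put $\lambda(a')=\lambda(a)+n$ in classes $0$ and $1$, and $\lambda(a')=\lambda(a)-2n$ in class $2$. For the $j$th triple put $\lambda(b_0)=20nj$ and solve the zero-sum equations around the hexagon. They are consistent because $\sum_\nu\lambda(a_\nu)=\sum_\nu\lambda(a'_\nu)$. The labels of $b_\nu$ and $b'_\nu$ lie within $6n$ of $20nj$ and $-20nj$ respectively, so labels within a class are distinct. All are bounded in modulus by an integer $\Lambda=O(n^2)$.

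For a point whose lines have labels $\lambda_\nu$, put $(\beta^0,\beta^1,\beta^2)=(0,-\lambda_2,\lambda_1)$, so that $\beta^{\nu+1}-\beta^{\nu+2}=\lambda_\nu$ for each $\nu$. For a line of class $\nu$ and label $\lambda$, put $(\beta^\nu,\beta^{\nu+1},\beta^{\nu+2})=(-4\Lambda,0,\lambda)$. With $K=20\Lambda$, define
\begin{equation}
(\theta^0,\theta^\to,\theta^\gets,\theta^\lr)=
\begin{cases}
(\beta^0+K,\beta^1,-K,\beta^2)&\text{point},\\
(\beta^0-K,-K,\beta^1,\beta^2)&\text{line}.
\end{cases}
\end{equation}
The integer $\theta\cdot k$ is the sum over pairs of the scores $\theta_i^{x_{ij}}+\theta_j^{x_{ji}}$. Call a graph \emph{extremal} if every pair has its highest possible score. In an extremal graph two points are never linked and two lines are always mutually linked. A point and a line are unlinked, singly linked from the point to the line, or mutually linked. Call these states the colours $0,1,2$. The score of a colour is the sum of the two corresponding entries of $\beta$. For a line of class $\nu$ the colour $\nu$ is never best, and the colours $\nu+1$ and $\nu+2$ tie exactly when the point lies on the line. Hence the incident point--line pairs are free to take either of two colours, and all other pairs are frozen.

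Define $k^*$ by adding the following to the degrees produced by the frozen pairs. Each point has one free pair of each colour. Each line of class $\nu$ has as many free pairs of colour $\nu+1$ as it demands, and the rest have colour $\nu+2$. In an extremal graph a point can have the right degrees in only two ways. Either its free pair of class $\nu$ has colour $\nu+1$ for every $\nu$, and we call the point selected, or that pair has colour $\nu+2$ for every $\nu$. So if $n$ disjoint triples exist, the selection above gives an extremal graph with degrees $k^*$.

Suppose they exist, and run on $k^*$ an unbiased generator with variances at most $c_0$. Every graph has $\theta\cdot k\le\theta\cdot k^*$, and a non-extremal graph falls short by at least $1$. The output is therefore non-extremal with probability at most $\theta\cdot(k^*-\la k\ra)=O(\Lambda N^{-3})=O(1/N)$. Since degrees are integers, each is wrong with probability at most $c_0+N^{-8}$. By Markov's inequality, for large $n$ the output is extremal and has at most $12c_0N$ vertices with a wrong degree, with probability at least $1/2$.

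Call a triple damaged if one of its twelve private vertices or three lines $a_\nu$ has a wrong degree. At most $12c_0DN$ triples are damaged. Keep the undamaged triples whose three points $T_\nu$ are selected. They are disjoint, because each line $a$ has demand $1$. If an element $a$ of class $0$ lies in no damaged triple, its line carries a selected point $T_0$. The demands around the hexagon force $T_1$ and $T_2$ to be selected too, so $a$ is covered. We thus find at least $n-12c_0DN$ disjoint triples, which exceeds $(1-\xi)n$ if $c_0<\xi/[12D(6+12D)]$. For lists of the second kind this can never happen. Stopping the generator at its time bound, we have a randomized polynomial algorithm with one-sided error for an NP-hard problem, and so $\mathrm{NP}=\mathrm{RP}$.

We have shown that a repulsion between link species gives every directed network a tractable maximum-entropy null model whose degrees fluctuate by about one link. The price is the loss of closed-form probabilities, and our running times, though polynomial, are far from optimized. Two constants remain undetermined. The smallest variance attainable in polynomial time lies between $c_0$ and $9/8$. The threshold $\kappa=1/2$ is exact for the whole multi-species class, but the four species of directed networks may tolerate a stronger repulsion.

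\end{document}
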